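# Sky-marginalized ringdown inference without a common start time or a merger model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ringdown analyses that marginalize over sky position rely either on a model of the merger or on a common start time, which discards the loudest ringdown data in all but one detector. We show that neither is necessary. Our method starts from data that lie in the ringdown for every allowed sky position. It then moves each detector's cut earlier, as far as the data already analyzed permit. For any network and an arbitrary merger signal, we prove that the resulting credible regions are calibrated to within a chosen tolerance. Up to the same tolerance, the method is never worse than a common start time. For loud signals with two suitable modes, it recovers every ringdown sample and attains the smallest worst-case error available to any analysis that leaves the merger unmodeled. The inspiral can be included, with the merger excised and no data counted twice. For GW250114, the data at stake carry about 97% of Livingston's information on the overtone amplitude. We also derive which amplitude ratios survive the two-detector sky degeneracy. All results are analytic.

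## I. Introduction

In general relativity, the mass and spin of a merger remnant determine its entire spectrum of quasinormal modes (QNMs). Black hole spectroscopy tests this prediction [1,2].

The QNM description holds only after an onset time, and the most informative samples lie just after it. The evidence for the $(2,2,1)$ overtone in GW150914 [3] depends on the start time [4], and on whether sky position and coalescence time are marginalized [5]. The same choices enter the analyses of GW190521 [6] and GW250114 [7]. Because the onset reaches each detector at a sky-dependent time, an uncertain sky position makes it uncertain which data may be used.

Dey, Barausse, Crisostomi and Trotta [8] showed that fixing the sky position underestimates amplitude uncertainties. They sampled it instead, cutting all detectors at the onset in the last one reached. This loses signal in the other detectors, and it led them to omit Virgo from their GW190521 analysis. They also considered a sky prior taken from the inspiral-merger-ringdown (IMR) posterior, which uses the ringdown data twice.

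Other approaches rely on a description of the merger. Ref. [9] models it with wavelets. Ref. [10] found that a cut which moves with the sampled parameters tends to excise the signal, and concluded that the entire signal must then be modeled, without a gap. Ref. [11] combines inspiral-merger and ringdown likelihoods at fixed sky position. Ref. [12] samples sky position and peak time on fixed segments, which are placed using a full IMR fit.

Here we choose the cuts from the data without using the merger. We compare three analyses:

- **Full-sky**: the common-cut analysis of Ref. [8];
- **Adaptive-sky**: our analysis, in which the window grows under the control of the data already inside it;
- **Oracle**: an ideal analysis that is told exactly which samples are valid and uses all of them.

We prove that Adaptive-sky is calibrated for every merger signal, is at least as accurate as Full-sky up to a tolerance, and approaches Oracle for loud signals. No merger-agnostic analysis can beat Oracle in the worst case.

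The statistical ingredients have precedents. Selection based on observed data is ignorable in Bayesian inference [13], mixture likelihood ratios give sequential confidence sets [14,15], and growing a region certified by the current posterior is the idea behind safe optimization [16]. To our knowledge, their use to place ringdown cuts, and the resulting guarantees, are new.

Section II defines the method, Section III states the results, and Section IV concludes. Appendix A contains the proofs.

## II. Methodology

We use the template of Ref. [8],

$$
h_++ih_\times=\sum_{j=1}^N\Big[{}_{-2}Y_{\ell_jm_j}(\iota)\,\mathcal A_je^{i\omega_jt}+(-1)^{\ell_j}\,{}_{-2}Y_{\ell_j,-m_j}(\iota)\,\mathcal A_j^*e^{-i\omega_j^*t}\Big],\tag{1}
$$

where $\mathcal A_j=A_je^{i\phi_j}$, and $\omega_j=2\pi f_j+i/\tau_j$ depends on the remnant mass $M$ and spin $\chi$. Detector $I$ records $F_{+,I}h_++F_{\times,I}h_\times$, evaluated at $t-T_I$. The onset times are

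$$
T_I=t_{\rm ref}-\Delta t_I,\qquad \Delta t_I=(\mathbf r_{\rm H}-\mathbf r_I)\cdot\hat{\mathbf n}(\alpha,\delta)/c .\tag{2}
$$

Here $\hat{\mathbf n}$ is the propagation direction and H is a reference detector, which need not be the last one reached. All parameters are collected in $\theta$, with a proper prior $\pi$.

The data are a finite set of samples, spaced by $t_s$ and spanning all allowed onsets. The *valid set* $V(\theta)$ consists of the samples with $t\ge T_I$ in each detector. We write

$$
d=h(\theta)+n+u,\qquad u=0\ \text{ on }V(\theta).\tag{3}
$$

The template $h$ is continued to all samples by Eq. (1). The noise $n$ is stationary and Gaussian, with known positive-definite covariance $\mathbf C$. The term $u$, which we call the merger, is arbitrary outside $V(\theta)$ and may depend on $\theta$.

For a set of samples $S$, the likelihood and evidence are the usual time-domain ones [17]:

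$$
\mathcal L_S(\theta)=\frac{\exp\!\big[-\tfrac12(d-h)_S^T\,\mathbf C_S^{-1}(d-h)_S\big]}{\sqrt{\det 2\pi\mathbf C_S}},\qquad \mathcal Z_S=\int\mathcal L_S\,d\pi ,\tag{4}
$$

where $\mathbf C_S$ is the submatrix of $\mathbf C$ on $S$.

An inspiral model can optionally be included. In that case $V(\theta)$ also contains the samples with $t\le T_I-\Delta_{\rm gap}$. These are described by an inspiral template with its own intrinsic parameters, and $h$ is continued across the gap by any fixed prescription. Each detector then has two cuts. Equation (4) uses each sample once and retains the noise correlations across the gap. The time $t_{\rm ref}$ may also be sampled, for example by tying it to the peak time predicted by the inspiral.

Let $S_0$ be the set of samples that are valid for every $\theta$ allowed by the prior. If the prior encodes the premise of Ref. [8] that H is reached last, the ringdown part of $S_0$ is their common-cut window. We call the analysis of this part Full-sky.

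Let $N_c$ be the number of uncertain cuts. Choose a number of rounds $J\ge1$ and positive tolerances $b_0,\dots,b_{J-1}$ with sum $\beta<1/2$. Adaptive-sky repeats two steps for $r=0,\dots,J-1$:

1. Compute the posterior $\pi_r\propto\pi\,\mathcal L_{S_r}$.
2. In each detector, find the earliest sample time $c_I$ such that
$$
\pi_r(T_I>c_I)\le b_r/N_c .\tag{5}
$$
Add all samples with $t\ge c_I$ to the window. If an inspiral is included, extend it forward by the mirror-image rule. Call the enlarged window $S_{r+1}$.

The output is the ordinary posterior on $S=S_J$, with no correction factor. The cost is $J+1$ runs of a fixed-window pipeline, and $J=1$ suffices for all our results.

Within a run, every $\theta$ is compared with the same data, so the runaway found in Ref. [10] cannot occur. To compare two hypotheses, we impose Eq. (5) under both and compute the Bayes factor on the common final window.

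We also use a *pointwise variant*. In step 2, it adds the samples that are valid for every $\theta'$ with $\mathcal L_{S_r}(\theta')>\beta\mathcal Z_{S_r}$.

## III. Results

The window depends on the noise realization, and it may occasionally reach into the merger. Our first result controls both effects at any signal-to-noise ratio (SNR).

**Theorem 1 (calibration).** *Let $\theta$ be drawn from the prior. For any network and any merger $u$:*

*(a) The final window lies in $V(\theta)$ with probability at least $1-\beta$.*

*(b) A credible region of posterior probability $q$ contains $\theta$ with probability between $q-\beta$ and $q+\beta$.*

*(c) If $\theta$ is drawn from the prior of a null hypothesis, the Bayes factor against that hypothesis satisfies $P(\mathcal B\ge x)\le1/x+\beta$.*

*(d) For the pointwise variant, no average over the prior is needed. For every fixed $\theta$ allowed by the prior, with probability at least $1-\beta$, both $S\subset V(\theta)$ and $\mathcal L_S(\theta)>\beta\mathcal Z_S$.*

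To compare accuracies, take any loss function with values in $[0,1]$. An example is the indicator that an estimate of $A_{221}/A_{220}$ misses by more than a given amount, which may shrink with the noise level. The *risk* $\mathcal R$ is the loss averaged over prior and noise. Each of the three analyses minimizes its own posterior expected loss. The risks $\mathcal R_{\rm Full}$ and $\mathcal R_{\rm Oracle}$ do not depend on $u$.

Let $\mathbf c(\theta)$ be the list of true cuts on the sampling grid, that is, the boundary samples of $V(\theta)$.

**Theorem 2 (efficiency).**

*(a) For every merger and every SNR,*
$$
\mathcal R_{\rm Adaptive}\le\mathcal R_{\rm Full}+\beta .\tag{6}
$$

*(b) Suppose some estimator based on $d_{S_0}$ finds $T_I$ to within $w$, except with probability $\epsilon_w$. Then the final cut in detector $I$ is earlier than $T_I+2w+t_s$, except with probability at most $N_c\epsilon_w/b_0$.*

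*(c) Suppose some estimator based on $d_{S_0}$ finds $\mathbf c(\theta)$, except with probability $\epsilon$. Set $\eta=\epsilon\,(1+N_c\sum_r b_r^{-1})$. Then $S=V(\theta)$ with probability at least $1-\eta$, and*
$$
\mathcal R_{\rm Oracle}\ \le\ \inf_{\rm analyses}\ \sup_u\mathcal R\ \le\ \sup_u\mathcal R_{\rm Adaptive}\ \le\ \mathcal R_{\rm Oracle}+2\eta .\tag{7}
$$
*The infimum runs over all analyses of the entire data set.*

The estimators in (b) and (c) need only exist, since the method never uses them. Part (b) shows that the lost duration is set by the timing uncertainty, whereas in Full-sky it is the whole delay $\Delta t_I$.

We next show that $\eta$ vanishes for loud signals, even with no inspiral. Consider modes with $\ell=m$, which include all those analyzed in Ref. [8]. Their harmonics obey

$$
{}_{-2}Y_{\ell\ell}=n_\ell\sin^{\ell-2}\!\iota\,\cos^4\tfrac\iota2,\qquad(-1)^\ell{}_{-2}Y_{\ell,-\ell}=n_\ell\sin^{\ell-2}\!\iota\,\sin^4\tfrac\iota2,
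$$

with real constants $n_\ell\neq0$. These modes therefore share one polarization state (see Refs. [17,18] for ringdown polarizations). Substituting in Eq. (1) gives

$$
h_I(t)={\rm Re}\sum_jB_{Ij}e^{i\omega_jt},\qquad B_{Ij}=g_I\,a_j\,e^{-i\omega_jT_I},\tag{8}
$$

where

$$
a_j=n_{\ell_j}\sin^{\ell_j-2}\!\iota\;\mathcal A_j,\qquad g_I=\mathcal F_Ip_1+\mathcal F_I^*p_2,\qquad \mathbf p=\big(e^{2i\psi}\cos^4\tfrac\iota2,\ e^{-2i\psi}\sin^4\tfrac\iota2\big).
$$

Here $\mathcal F_I=F_{+,I}-iF_{\times,I}$, evaluated at polarization angle $\psi=0$. For any two modes, the amplitudes and antenna patterns cancel in the cross-ratio

$$
\frac{B_{Ij}\,B_{{\rm H}k}}{B_{Ik}\,B_{{\rm H}j}}=e^{i(\omega_j-\omega_k)\Delta t_I}.\tag{9}
$$

Its modulus determines $\Delta t_I$ whenever $\tau_j\ne\tau_k$.

**Theorem 3 (loud signals).** *Fix $t_{\rm ref}$ and take $N\ge2$ modes with $\ell=m$. Let $S_0$ contain at least $4N$ consecutive ringdown samples per detector. Assume that, with prior probability one:*

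- *all $g_I$ and $a_j$ are nonzero;*
- *the $\omega_j$ are distinct, with $0<f_j<1/(2t_s)$;*
- *the $\tau_j$ are not all equal.*

*If $\mathbf C$ is scaled by $\sigma^2$, then $\eta$ can be taken to zero as $\sigma\to0$. Hence Adaptive-sky uses exactly the valid samples with probability tending to one. Its worst-case risk approaches the optimum in Eq. (7), uniformly over loss functions.*

The value of the recovered data is easy to quantify. At fixed $(M,\chi)$, let $\mathcal I_j$ be the inverse mean-square error of the generalized least-squares estimate of $B_{Ij}$ in one detector, with the other coefficients free. Delaying the window by a whole number of samples $\Delta$ replaces $B_{Ij}$ by $B_{Ij}e^{i\omega_j\Delta}$. By stationarity, it leaves the covariance unchanged. For windows of equal length and any noise spectrum, therefore,

$$
\mathcal I_j(\Delta)=e^{-2\Delta/\tau_j}\,\mathcal I_j(0).\tag{10}
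$$

Full-sky pays this factor with $\Delta=\Delta t_I$, however loud the event. Under Theorem 3, the factor for Adaptive-sky tends to one.

For GW250114, the sky position and time quoted in Ref. [8] give $\Delta t_{\rm L}\simeq2.5$ ms. A remnant with $M=68.4\,M_\odot$ and $\chi\simeq0.68$ [7] has $\tau_{220}\simeq4.1$ ms and $\tau_{221}\simeq1.4$ ms [19]. Table I evaluates Eq. (10) for these values. The Hanford data are the same in every row.

| Analysis | Lost duration | $(2,2,0)$ | $(2,2,1)$ |
|---|---|---|---|
| Full-sky | 2.5 ms | 30% | 3% |
| Adaptive-sky, $\sigma_t=0.3$ ms | 0.70 ms | 71% | 37% |
| Adaptive-sky, $\sigma_t=0.1$ ms | 0.23 ms | 89% | 72% |
| Adaptive-sky, loud limit | 0 | 100% | 100% |

*Table I. Fraction of Livingston's amplitude information that is retained. The middle rows assume a Gaussian onset posterior of width $\sigma_t$ centered on the true value, with $b_0/N_c=0.01$, and ignore rounding to the grid. These widths are illustrative and were not measured.*

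For GW190521, Ref. [8] notes that including Virgo would delay the common cut by about $6.4\,GM/c^3$. With $GM/(c^3\tau_{220})\simeq0.08$, this would remove nearly two thirds of Hanford's information on the fundamental mode. In Adaptive-sky, Hanford is cut at $t_{\rm ref}$ whichever detectors are added.

Finally, we determine what a two-detector ringdown cannot measure. Call a sky position *nondegenerate* if ${\rm Im}(\mathcal F_{\rm H}\mathcal F_{\rm L}^*)\ne0$, meaning that the two detectors see independent polarizations.

**Proposition 4 (two detectors, no inspiral).** *Consider $\ell=m$ modes with unrestricted amplitudes, and two nondegenerate sky positions.*

*(a) If the positions have the same delay, any signal from the first is reproduced exactly from the second. The second solution has the same $(M,\chi)$, some angles $(\iota',\psi')$, and amplitudes*
$$
\mathcal A_j'=\kappa\,(\sin\iota/\sin\iota')^{\ell_j-2}\mathcal A_j ,\tag{11}
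$$
*with one complex constant $\kappa$. (If some $\ell_j>2$, we exclude the case $\sin\iota'=0$.) Thus $A_{221}/A_{220}$ and $(A_{330}/A_{220})\sin\iota$ are invariant. The ratio $A_{330}/A_{220}$ can change by an arbitrarily large factor, unless the two values of $\mathcal F_{\rm L}/\mathcal F_{\rm H}$ are equal or complex conjugate.*

*(b) A single-mode template is reproduced exactly even if the delays differ.*

*(c) Suppose a nondegenerate position with zero delay exists, and restrict the sky to $\Delta t_{\rm L}\ge0$. Consider a test whose false-alarm probability is at most $p$ for every $(2,2,0)$-only signal and every merger. Its power against any multimode signal is at most $\Phi[\rho_0+\Phi^{-1}(p)]$. Here $\Phi$ is the normal distribution function, and $\rho_0$ is the SNR, on the Full-sky window, of the residual from the best $(2,2,0)$-only fit.*

Part (a) sharpens the observation of Ref. [8] that ratios are more robust than amplitudes. For different $\ell$, the robust quantity includes the factor $\sin\iota$. Part (c) shows that a marginal second mode cannot gain from earlier data if false alarms are to be controlled for every sky position. In that regime, additional timing information such as the inspiral is necessary.

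## IV. Conclusions

Sky marginalization requires neither a common start time nor a merger model. If each enlargement of the window is decided from the data already inside it, the ordinary posterior remains calibrated to within $\beta$ for every merger signal. The analysis is never worse than that of Ref. [8], up to $\beta$, and is worst-case optimal for loud two-mode signals. It accommodates any number of detectors and uses inspiral information without double counting. It also allows sky position and peak time to be marginalized with the merger excised, as is desirable in tests of the area law [10,12].

The guarantees assume known Gaussian noise, accurately computed posteriors, and templates that are correct on their valid sets. In particular, they do not determine how long after the peak the QNM description becomes accurate, so that offset should still be varied. Optimality is proved only in the loud-signal limit. We have not analyzed detector data or run simulations, and the gain for individual events remains to be measured.

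## Appendix A: Proofs

Define the *reference data* $\tilde d=h(\theta)+n$, with the same $\theta$ and $n$ as in Eq. (3). Tildes denote the results of running the method on $\tilde d$. We use two facts, which hold for both variants and for the two-hypothesis rule.

**Ignorability.** For a fixed set of samples $E$, whether $\tilde S_r=E$ can be decided from $\tilde d_E$ alone. Indeed, the windows are nested, so one can replay the algorithm and answer "no" as soon as it requests a sample outside $E$. Let $f_{r,E}(\tilde d_E)$ be the indicator of this event. The joint density of $\theta$, the event $\tilde S_r=E$, and $\tilde d_E$ is

$$
\pi(\theta)\,f_{r,E}(\tilde d_E)\,\tilde{\mathcal L}_E(\theta).\tag{A1}
$$

Since $f_{r,E}$ does not involve $\theta$, the posterior $\tilde\pi_r$ is exactly the conditional distribution of $\theta$ given everything seen up to round $r$.

**Coupling.** If $\tilde S\subset V(\theta)$, then $d=\tilde d$ on every $\tilde S_r$. By induction on $r$, the real and reference runs then have identical windows, data and posteriors.

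**Proof of Theorem 1.** (a) Round $r$ adds an invalid sample only if one of the $N_c$ proposed cuts oversteps its true boundary. By Eq. (5), ignorability and a union bound, this has conditional probability at most $b_r$ in the reference run. Since $S_0\subset V(\theta)$,

$$
P[\tilde S\not\subset V(\theta)]\le\sum_rb_r=\beta .\tag{A2}
$$

Coupling gives (a).

(b) In the reference run the coverage is exactly $q$, by ignorability. The real run differs from it with probability at most $\beta$.

(c) Let $\tilde{\mathcal Z}^{(0)}$ and $\tilde{\mathcal Z}^{(1)}$ be the null and alternative evidences. By Eq. (A1), the mean of $\tilde{\mathcal B}$ under the null is

$$
\sum_E\int f_{J,E}\,\tilde{\mathcal Z}^{(0)}_E\,\frac{\tilde{\mathcal Z}^{(1)}_E}{\tilde{\mathcal Z}^{(0)}_E}\,d\tilde d_E=\sum_E\int f_{J,E}\,\tilde{\mathcal Z}^{(1)}_E\,d\tilde d_E=1 .
$$

Markov's inequality gives $P(\tilde{\mathcal B}\ge x)\le1/x$. Equation (A2) holds under the null, so coupling adds at most $\beta$.

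(d) Fix $\theta$ and let $W_r=\tilde{\mathcal Z}_{\tilde S_r}/\tilde{\mathcal L}_{\tilde S_r}(\theta)$. By Eq. (A1), $W_r$ is the likelihood ratio of everything seen up to round $r$, between the prior mixture and $\theta$. It is therefore a nonnegative martingale of mean one under $\theta$. Ville's inequality [14] states that such a martingale ever reaches $1/\beta$ with probability at most $\beta$. If it does not, $\theta$ passes the likelihood threshold in every round, including the last. Every added sample then lies in $V(\theta)$, and coupling completes the proof. ∎

**Proof of Theorem 2.** (a) In the reference run, Adaptive-sky uses the true conditional distribution of $\theta$. It therefore minimizes the risk among all rules based on $(\tilde S,\tilde d_{\tilde S})$. Full-sky is one such rule, because $S_0\subset\tilde S$. Passing to the real run adds at most $\beta$, by Eq. (A2) and the bound on the loss.

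(b) Let $\hat T_I$ be the estimator. Let $\epsilon_-$ and $\epsilon_+$ be the probabilities that it is early or late by more than $w$. The variable $\pi_0(T_I>\hat T_I+w)$ has mean $\epsilon_-$, so it exceeds $b_0/N_c$ with probability at most $N_c\epsilon_-/b_0$. Otherwise, the first sample at or after $\hat T_I+w$ satisfies Eq. (5), and so $c_I<\hat T_I+w+t_s$.

Also, $\hat T_I\le T_I+w$ except with probability $\epsilon_+$. The total failure probability is at most $N_c\epsilon_-/b_0+\epsilon_+\le N_c\epsilon_w/b_0$. Later rounds can only move the cut earlier.

(c) Let $\hat{\mathbf c}$ be the estimator and put $X_r=\tilde\pi_r(\mathbf c\ne\hat{\mathbf c})$. By ignorability, $X_r$ has mean $\epsilon$. Markov's inequality and a union bound show that, with probability at least $1-\eta$, we have $\hat{\mathbf c}=\mathbf c(\theta)$ and $X_r\le b_r/N_c$ for every $r$.

On this event each true cut satisfies Eq. (5). Any cut beyond it oversteps with posterior probability at least $1-X_r>1/2$, and so fails Eq. (5). Every round therefore proposes exactly the true cuts, and $\tilde S=V(\theta)$. By coupling, $S=V(\theta)$ as well.

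For the upper bound in Eq. (7), consider the rule that applies Oracle's decision to $(\tilde S,\tilde d_{\tilde S})$ as if $\tilde S$ were the valid set. Its risk is at most $\mathcal R_{\rm Oracle}+\eta$. The reference run of Adaptive-sky does at least as well, as in (a). The real run differs from the reference run with probability at most $\eta$.

For the lower bound, take $u=\Lambda\xi$ outside $V(\theta)$, where $\xi$ is an independent standard normal vector. Compare the resulting data with the data set that equals $d$ on $V(\theta)$ and $\Lambda\xi$ elsewhere. Given $(\theta,n)$, the two differ by a fixed shift of a Gaussian of width $\Lambda$. Their total-variation distance thus tends to zero as $\Lambda\to\infty$. By dominated convergence, the same holds for their joint distributions with $\theta$.

Oracle can generate the second data set from what it knows, so no analysis of that data set has risk below $\mathcal R_{\rm Oracle}$. Any analysis of $d$ therefore has risk at least $\mathcal R_{\rm Oracle}-o(1)$ on average over $\xi$, and hence for some fixed $\xi$. Letting $\Lambda\to\infty$ gives the bound. ∎

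**Proof of Theorem 3.** Call $\theta$ regular if it satisfies the three listed conditions. By Eq. (8), the ringdown samples in each detector are a combination of $2N$ geometric sequences, with bases $z_j=e^{i\omega_jt_s}$ and $z_j^*$. For regular $\theta$, the bases are distinct, the $z_j$ lie in the upper half plane, and all coefficients are nonzero.

Suppose two regular parameters give the same template on $S_0$. The difference of their templates involves at most $4N$ distinct nonzero bases and vanishes on $4N$ consecutive samples. A Vandermonde matrix with distinct nodes is invertible, so all its coefficients vanish. The two parameters therefore have the same $\omega_j$ and $B_{Ij}$, up to relabeling of the modes. Applying Eq. (9) to two modes with different damping times shows that they have the same delays, and hence the same cuts.

The cuts take finitely many values. Given $\gamma>0$, inner regularity of the prior lets us choose, for each value, a compact set of regular parameters with those cuts. We choose these sets to have total prior probability at least $1-\gamma$.

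Their images under the continuous map from $\theta$ to the ringdown template on $S_0$ are compact and, by the previous argument, disjoint. They are thus separated by a positive distance. Estimate $\mathbf c$ from the image nearest to the data. As $\sigma\to0$, the error probability of this estimator has upper limit at most $\gamma$. Since $\gamma$ is arbitrary, $\epsilon$ and $\eta$ can be taken to zero. The remaining claims follow from Theorem 2(c), because $\eta$ does not depend on the loss. ∎

**Proof of Proposition 4.** Write $\mathbf g=\mathbf F\mathbf p$, where $\mathbf F$ has rows $(\mathcal F_I,\mathcal F_I^*)$. Its determinant is $2i\,{\rm Im}(\mathcal F_{\rm H}\mathcal F_{\rm L}^*)$, so it is invertible at nondegenerate positions. Every nonzero $\mathbf v\in\mathbb C^2$ can be written as $\kappa\,\mathbf p(\iota',\psi')$, with

$$
\tan^4\tfrac{\iota'}2=|v_2/v_1|,\qquad4\psi'=\arg(v_1/v_2),\qquad|\kappa|=\big(\sqrt{|v_1|}+\sqrt{|v_2|}\big)^2 .\tag{A3}
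$$

If one component vanishes, $\iota'$ is $0$ or $\pi$ and $\psi'$ is arbitrary. This is the familiar inversion of the four polarization amplitudes [20].

(a) Primes denote the second position. Take $\mathbf v=\mathbf F'^{-1}\mathbf g$, so that $\mathbf g=\kappa\mathbf g'$. Then $a_j'=\kappa a_j$ leaves Eq. (8) unchanged, which gives Eq. (11).

At $\iota=\psi=0$ we have $\mathcal F_I=v_1\mathcal F_I'+v_2\mathcal F_I'^*$ for both detectors. Unless the ratios $\mathcal F_{\rm L}/\mathcal F_{\rm H}$ are equal or conjugate, both $v_1$ and $v_2$ are nonzero, so $\sin\iota'\neq0$. By continuity, $\sin\iota/\sin\iota'\to0$ as $\iota\to0$.

(b) Repeat the argument with $g_I$ replaced by $g_Ie^{i\omega(T_I'-T_I)}$.

(c) Fix a multimode signal with any merger, and any $(2,2,0)$-only template. By (b), that template is also produced by a zero-delay source, whose valid set is exactly the Full-sky window $S_0$.

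Let $y$ be the difference of the two templates on $S_0$. The merger of the zero-delay source is free outside $S_0$. Choose it so that the difference of the complete signals is $Y=\mathbf C_{\cdot,S_0}\mathbf C_{S_0}^{-1}y$, where $\mathbf C_{\cdot,S_0}$ consists of the columns of $\mathbf C$ in $S_0$. This vector equals $y$ on $S_0$, as required, and

$$
Y^T\mathbf C^{-1}Y=y^T\mathbf C_{S_0}^{-1}y\equiv\rho^2 .
$$

By the Neyman–Pearson lemma, a test of size $p$ between two Gaussians at this separation has power at most $\Phi[\rho+\Phi^{-1}(p)]$. Taking the infimum over single-mode templates gives the claim. ∎

## References

[1] O. Dreyer et al., arXiv:gr-qc/0309007.

[2] E. Berti et al., arXiv:2505.23895.

[3] M. Isi, M. Giesler, W. M. Farr, M. A. Scheel and S. A. Teukolsky, arXiv:1905.00869.

[4] R. Cotesta, G. Carullo, E. Berti and V. Cardoso, arXiv:2201.00822.

[5] A. Correia, Y.-F. Wang, J. Westerweck and C. D. Capano, arXiv:2312.14118.

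[6] C. D. Capano et al., arXiv:2105.05238.

[7] LIGO Scientific, Virgo and KAGRA Collaborations, arXiv:2509.08054.

[8] K. Dey, E. Barausse, M. Crisostomi and R. Trotta, arXiv:2605.18595.

[9] E. Finch and C. J. Moore, arXiv:2108.09344.

[10] A. Correia and C. D. Capano, arXiv:2312.15146.

[11] Y.-F. Wang, S. Ma, N. Khera, J. Su and H. Yang, arXiv:2601.05734.

[12] V. Prasad, arXiv:2603.05835.

[13] D. B. Rubin, Biometrika **63**, 581 (1976).

[14] J. Ville, *Étude critique de la notion de collectif* (Gauthier-Villars, 1939); H. Robbins, Ann. Math. Statist. **41**, 1397 (1970).

[15] I. Waudby-Smith and A. Ramdas, arXiv:2006.04347.

[16] Y. Sui, A. Gotovos, J. Burdick and A. Krause, Proc. Mach. Learn. Res. **37**, 997 (2015).

[17] M. Isi and W. M. Farr, arXiv:2107.05609.

[18] N. Khusid, W. Farr and M. Isi, arXiv:2605.15271.

[19] E. Berti, V. Cardoso and A. O. Starinets, arXiv:0905.2975.

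[20] P. Jaranowski, A. Królak and B. F. Schutz, arXiv:gr-qc/9804014.
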